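\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[Chain sequences and zeros]{Chain sequences and zeros of symmetric orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, under weaker assumptions, of Krasikov's second order bound on the largest zero $x_{kk}$ of the orthogonal polynomials defined by $p_{k+1}=xp_k-c_kp_{k-1}$. The proof consists of the inequality $x_{kk}^2<\max_j (4-j^{-2})c_{k-j}$ and the summation of a geometric progression. For $c_k=c^2k^{2\delta}$ the same inequality improves his non-asymptotic form of the M\'{a}t\'{e}--Nevai--Totik theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider the monic symmetric orthogonal polynomials generated from $p_0=1$, $p_1=x$ by the recurrence
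\begin{equation}
\label{rec}
p_{k+1}(x)=xp_k(x)-c_kp_{k-1}(x), \qquad c_k>0,
\end{equation}
and write $x_{1k}<\dots<x_{kk}$ for the zeros of $p_k$. As $x_{1k}=-x_{kk}$, locating the zeros amounts to bounding $x_{kk}$ from above in terms of the coefficients.

For nondecreasing $c_k$ the first order bound $x_{kk}<2\sqrt{c_{k-1}}$ is well known. The next term is more delicate. Using the Rayleigh quotient, A.~M\'{a}t\'{e}, P.~Nevai and V.~Totik \cite{mnt} showed that for $c_k=c^2k^{2\delta}$, with fixed $c,\delta>0$,
\begin{equation}
\label{asym}
x_{kk}=2ck^{\delta}\left(1-K(\delta/k)^{2/3}+o(k^{-2/3})\right),
\end{equation}
where $K=1.8557\ldots$ is determined by the first zero of the Airy function. Y.~Chen and M.E.H.~Ismail \cite{chen} obtained results of this type for particular families by means of chain sequences.

A second order bound valid for every $k$ and for a wide class of coefficients was found by I.~Krasikov \cite{kr}; see \cite{kr2} for an asymptotic extension to the nonsymmetric case. His proof, the only one we know of, has three stages. A new Tur\'{a}n inequality is established for the polynomials $p_{k+1}-c_kp_{k-1}$, by a specially designed identity and a discriminant computation. A geometric argument about the branches of $p_{k-1}/p_k$ turns it into an inequality of degree six for the zeros. The real roots of this sextic are then counted and found. We will prove the bound directly from (\ref{rec}), in the following form.

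\begin{theorem}
\label{main}
Let $k\ge 2$. If $c_1\le\dots\le c_{k-1}$, then $x_{kk}<2\sqrt{c_{k-1}}$. Suppose further that $d_2,\dots,d_{k+1}$ are nonnegative numbers such that for $i=2,\dots,k$,
\begin{equation}
\label{grow}
c_i\ge (1+d_i)\,c_{i-1},
\end{equation}
\begin{equation}
\label{reg}
d_{i+1}\le \frac{d_i(1+2\sqrt{d_i}+2d_i)}{1+d_i}\,.
\end{equation}
Then, with $d=d_{k+1}$ and $v=\sqrt{6d+81}$,
\begin{equation}
\label{b1}
x_{kk}^2<4c_k\left(1-6^{-4/3}d^{2/3}\left((v+9)^{1/3}-(v-9)^{1/3}\right)^2\right),
\end{equation}
\begin{equation}
\label{b2}
x_{kk}^2<4c_k\left(1-\frac{d^{2/3}}{(2^{1/3}+d^{1/3})^2}\right).
\end{equation}
\end{theorem}

This contains both forms of the main result of \cite{kr}, whose numbering we take from the arXiv version. Theorem 1 there gives (\ref{b2}), assuming (\ref{reg}) with strict inequality and also a lower bound on $d_{i+1}$. Theorem 13 there gives (\ref{b1}) under two conditions which imply (\ref{reg}); see Remark \ref{hyp} below. The statements in \cite{kr} define $d_i=(c_i-c_{i-1})/c_i$, whereas the proofs use $d_i=(c_i-c_{i-1})/c_{i-1}$. Theorem \ref{main} covers both readings: in the first case $(1+d_i)c_{i-1}=(1-d_i^2)c_i\le c_i$, and in the second (\ref{grow}) is an equality.

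For power growth our argument also sharpens \cite[Theorem 2]{kr}.

\begin{theorem}
\label{power}
If $c_k=c^2k^{2\delta}$ with $c>0$, $\delta\ge 0$, then for every $k\ge 2$,
$$
x_{kk}<2ck^{\delta}\exp\left(-\frac32\left(\frac{\delta}{2k}\right)^{2/3}\right).
$$
\end{theorem}

In place of the asymptotic constant $K$ of (\ref{asym}) this gives $3\cdot 2^{-5/3}=0.9449\ldots$, while \cite{kr} gives $1/2$.

Section 2 contains a bound on $x_{kk}$ which holds for arbitrary positive coefficients. Both theorems are deduced from it in Section 3. No outside results are used in the proofs.

\section{Chain sequences and extreme zeros}

A chain sequence is a sequence of the form $(1-g_{j-1})g_j$, $j\ge 1$, where $0\le g_0<1$ and $0<g_j<1$ for $j\ge1$. The method of bounding zeros by comparing $c_i/x^2$ with such a sequence is classical. It goes back to H.S.~Wall and M.~Wetzel \cite{ww} and T.S.~Chihara \cite{chih}, and was developed by M.E.H.~Ismail and X.~Li \cite{il}. The next lemma is an instance of their method. We take $g_j=j/(2j+1)$, which produces the recurrence coefficients $j^2/(4j^2-1)$ of the Legendre polynomials, and we count $j$ \emph{backwards from} $k$. The terms that exceed $1/4$ the most are thereby matched with the largest coefficients.

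\begin{lemma}
\label{chain}
For any positive $c_i$ and $k\ge 2$,
\begin{equation}
\label{max}
x_{kk}^2<\max_{1\le j\le k-1}\left(4-\frac{1}{j^2}\right)c_{k-j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x>0$ be such that $x^2$ is at least the right hand side, and put $r_i=p_i(x)/p_{i-1}(x)$. We claim that
$$
r_{k-j}>\frac{j}{2j+1}\,x, \qquad j=k-1,\dots,1,0.
$$
This is true for $j=k-1$, since $r_1=x$. If it is true for some $j\ge 1$, then $r_{k-j+1}$ is defined, and by (\ref{rec}),
$$
r_{k-j+1}=x-\frac{c_{k-j}}{r_{k-j}}
>x-\frac{j^2x^2}{4j^2-1}\cdot\frac{2j+1}{jx}=\frac{j-1}{2j-1}\,x,
$$
which is the claim for $j-1$. Hence $p_k(x)=r_1\cdots r_k>0$ for every such $x$.
\end{proof}

For nondecreasing coefficients (\ref{max}) gives $x_{kk}^2<4c_{k-1}$, the first assertion of Theorem \ref{main}.

\section{Second order bounds}

The $j$th term of (\ref{max}) falls short of $4c_k$ for two reasons. There is the factor $1-1/(4j^2)$, familiar from Hardy's inequality, which is effective for small $j$. There is also the factor $c_{k-j}/c_k$, which takes over for large $j$. The following lemma balances the two.

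\begin{lemma}
\label{key}
Assume (\ref{grow}) and (\ref{reg}). If $0\le u<1$ and $2u^3\le(1-u)d_{k+1}$, then
$$
x_{kk}^2<4c_k(1-u^2).
$$
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{chain} there is a $j$, $1\le j\le k-1$, with
$$
4c_k(1-u^2)<(4-j^{-2})\,c_{k-j}.
$$
Put $S=d_k+d_{k-1}+\dots+d_{k-j+1}$. By (\ref{grow}) we have $c_k\ge(1+S)c_{k-j}$, and therefore
\begin{equation}
\label{small}
(1-u^2)S<u^2-\frac{1}{4j^2}\,.
\end{equation}
In particular $u>0$, and each term $d_i$ of $S$ satisfies $(1-u^2)d_i<u^2$, that is, $d_i/(1+d_i)<u^2$. Then also $\sqrt{d_i}/(1+d_i)<u$, so for these $i$ condition (\ref{reg}) gives
$$
d_{i+1}\le d_i\left(1+\frac{2\sqrt{d_i}}{1+d_i}+\frac{d_i}{1+d_i}\right)\le(1+u)^2d_i .
$$
Thus $S\ge d_{k+1}\sum_{m=1}^{j}(1+u)^{-2m}$. Since $(1-u^2)d_{k+1}\ge 2u^3(1+u)$, we obtain
$$
(1-u^2)S\ge 2u^3(1+u)\,\frac{1-(1+u)^{-2j}}{u(2+u)}\ge u^2-\frac{u^2}{(1+u)^{2j}}\,.
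$$
Comparison with (\ref{small}) yields $(1+u)^j<2ju$. This is false for $j=1$, because $u<1$. It is false for $j\ge2$ as well, because by Bernoulli's inequality
$(1+u)^j\ge(1+ju/2)^2\ge 2ju$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to choose $u$ in Lemma \ref{key}. For (\ref{b1}) take $u=6^{-2/3}d^{1/3}z$, where $z=(v+9)^{1/3}-(v-9)^{1/3}>0$. As $v^2-81=6d$, cubing gives
$$
z^3=18-3(6d)^{1/3}z=18(1-u).
$$
Hence $0\le u<1$ and $2u^3=dz^3/18=(1-u)d$.

For (\ref{b2}) take $u=d^{1/3}/(2^{1/3}+d^{1/3})$. Then $2u^3=(1-u)^3d\le(1-u)d$.
\end{proof}

\begin{remark}
\label{hyp}
{\rm The hypotheses of \cite[Theorem 13]{kr} are $d_i\ge0$, $d_{i+1}\ge d_i/(2(1+d_i))$ and
$$
d_i\left(\sqrt{d_i}+\sqrt{2d_id_{i+1}+2d_{i+1}-d_i}\,\right)\ge|d_id_{i+1}+d_{i+1}-d_i|.
$$
Denote the two square roots by $a$ and $b$, respectively. The last inequality reads $2a^2(a+b)\ge|b^2-a^2|$, whence $b\le a+2a^2$. Therefore
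$$
(1+d_i)d_{i+1}=\frac{a^2+b^2}{2}\le a^2(1+2a+2a^2),
$$
which is (\ref{reg}).}
\end{remark}

\begin{proof}[Proof of Theorem \ref{power}]
By $1-y\le e^{-y}$, the $j$th term of (\ref{max}) is
$$
4c_k\left(1-\frac{1}{4j^2}\right)\left(1-\frac jk\right)^{2\delta}
\le 4c_k\exp\left(-\frac{1}{4j^2}-\frac{\delta j}{k}-\frac{\delta j}{k}\right).
$$
By the inequality of arithmetic and geometric means, the three fractions in the exponent add up to at least $3(\delta/(2k))^{2/3}$.
\end{proof}

To compare this with \cite[Theorem 2]{kr}, put $t=(\delta/(k+\frac12))^{1/3}$. The bound given there for $x_{kk}^2/(4c_k)$ is
$$
1-\frac{t^2}{(1+t)^2}=\left(1+\frac{t^2}{1+2t}\right)^{-1}\ge e^{-t^2}
\ge\exp\left(-3\left(\frac{\delta}{2k}\right)^{2/3}\right),
$$
so it follows from Theorem \ref{power} for all $k\ge2$ and $\delta\ge0$.

\end{document}
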